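\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{expl}[subsubsection]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coChev}{coChev}
\DeclareMathOperator{\coker}{coker}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lev}{\lambda_{\mathrm{ev}}}
\newcommand{\lodd}{\lambda_{\mathrm{odd}}}
\newcommand{\Cb}{\overline{C}}

\title{The exact stable range for generalized configuration spaces}
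\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal linear range of homological stability, in characteristic $0$, for the generalized configuration spaces of every irreducible scheme $X$. Both the slope and the constant term are given by closed formulas in the ring $H^*_c(X)$. We also decide when stability holds in all degrees at once, and find the number of points at which it then begins. The main tool is a necessary and sufficient form of Ho's stability theorem for cohomological Chevalley complexes, in which homogeneous Maurer--Cartan points take the place of generators. It also gives a criterion for stability of the factorization cohomology of a non-proper scheme with coefficients of finite type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $X$ be an irreducible scheme of dimension $d\geq 1$ over an algebraically closed field. Let $\bn=(n_1,\dots,n_m)$ be a tuple of positive integers with sum $N\geq 2$. For $\bd=(d_1,\dots,d_m)$, the generalized configuration space
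\[
Z^{\bd}_{\bn}(X)\subset \Sym^{d_1}X\times\dots\times\Sym^{d_m}X
\]
consists of the tuples of zero-cycles $(D_1,\dots,D_m)$ such that no point $x$ satisfies $D_l\geq n_lx$ for all $l$. For $\bn=(2)$ this is the unordered configuration space of $X$.

\subsubsection{}
Write $H^c(\bd)$ for the Borel--Moore homology of $Z^{\bd}_{\bn}(X)$ in degree $2d|\bd|-c$, with coefficients in an algebraically closed field $\Lambda$ of characteristic $0$. When $X$ is smooth, this is cohomology in degree $c$. Fix a color $k$ and put $n=n_k$. Multiplication by the fundamental class of $X$ in color $k$ gives the stabilization map
\[
\sigma\colon H^c(\bd-\unit_k)\to H^c(\bd),
\]
whose source is read as $0$ if $d_k=0$. Let $f(\bd)$ be the largest $c\leq\infty$ such that $\sigma$ is bijective in degrees $<c$ and injective in degree $c$. Equivalently, $f(\bd)$ is the first degree in which the cone of $\sigma$ has cohomology. The \emph{stable range} is the function
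\[
f(w)=\min\{f(\bd): d_k=w\}.
\]

\begin{thm}[{Ho \cite[\S7.4]{Ho}}]\label{thm:ho}
We have $f(w)\geq w$, except when $d=1$ and $\bn=(2)$, in which case $f(w)\geq\lfloor w/2\rfloor$.
\end{thm}

This extends a theorem of Farb, Wolfson and Wood \cite{FWW} on manifolds. For configuration spaces of oriented surfaces, Knudsen \cite{Kn} proved $f(w)\geq w-1$. These bounds are uniform in $X$, and for most $X$ they are not the true range.

\subsection{The goal of this paper}
We find the best linear bound on $f$ for each $X$ and each $\bn$. Ho derives Theorem~\ref{thm:ho} from a sufficient condition for stability of cohomological Chevalley complexes, and we begin by replacing that condition with one which is also necessary.

\subsection{An outline of our strategy and results}

\subsubsection{Cohomological Chevalley complexes}
Let $\fa$ be a unital coLie-coalgebra, graded by non-zero weights $\bd\in\mathbb Z^m_{\geq0}$, whose cohomology is finite dimensional in each weight. Assume that the unit of color $k$ is non-zero in cohomology. The cone of the stabilization map of $\coChev^{\mathrm{un}}\fa$ is then modeled by a minimal algebra $C=(\Sym U,\partial)$, where $U$ is $H^*(\fa)[-1]$ modulo that unit. A linear stable range is a lower bound on $H(C)$ for a function of weight and degree of the form
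\[
\phi(\bd,c)=c-\mathbf s\cdot\bd,\qquad \mathbf s\in\mathbb R^m .
\]
Ho's theorem \cite[\S5.1]{Ho} gives such a bound when $\phi\geq0$ on $U$.

A \emph{Maurer--Cartan point} of $C$ is an ungraded algebra homomorphism $Q\colon C\to\Lambda$ with $Q\partial=0$. It is \emph{homogeneous} if it is non-zero on $U$ and the pairs $(\bd,c)$ in which it is non-zero on $U$ lie on one ray. The sign of $\phi(Q)$ is the sign of $\phi$ on this ray. We call $\phi$ \emph{coercive} on a graded vector space if, for every $B$, the part where $\phi\leq B$ is finite dimensional.

\begin{thm}\label{thm:chev}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose that the part of $U$ where $\phi<0$ is finite dimensional. Then $\phi$ is bounded below on $H(C)$ if and only if $\phi(Q)\geq0$ for every homogeneous Maurer--Cartan point $Q$. In that case $\phi\geq\beta_\phi$ on $H(C)$, where
\[
\beta_\phi=\sum_{u\text{ odd},\ \phi(u)<0}\phi(u)+\sum_{u\text{ even},\ \phi(u)<0}\bigl(1-\phi(u)\bigr)+\gamma_\phi .
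\]
Here $u$ runs over a homogeneous basis of $U$, and $\gamma_\phi$ is the codimension of the Maurer--Cartan locus in the affine space whose coordinates are the even generators with $\phi=0$.
\item Suppose that $\phi$ is coercive on $U$. Then $\phi$ is coercive on $H(C)$ if and only if $\phi(Q)>0$ for every homogeneous Maurer--Cartan point $Q$.
\end{enumerate}
\end{thm}

No connectivity assumption is made on $\fa$. For the factorization cohomology of a non-proper scheme, the finiteness hypothesis in (ii) turns out to be necessary as well. This gives a complete criterion for stability in that setting, Theorem~\ref{thm:fact}.

\subsubsection{Generalized configuration spaces}\label{sss:invariants}
Put
\[
A=H^*_c(X,\Lambda),\qquad b_i=\dim A^{2d-i},\qquad e=2d(N-1)-1 .
\]
For smooth $X$, the $b_i$ are the Betti numbers. Let $j$ be the least odd integer with $b_j\neq0$. Let $\lev$ be the least even $i>0$ such that $A^{2d-i}$ contains an element $a\neq0$, where for $m=1$ we also require $a^N=0$. The least element of the empty set is $\infty$. Define
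\[
\lodd=\frac{e+j}{n},\qquad \lambda=\min(\lev,\lodd).
\]
For real $s>0$, define
\[
\beta(s)=\sum_{\substack{i\text{ even}\\0<i<s}}(s+1-i)b_i-\sum_{\substack{i\text{ odd}\\ i<s}}(s-i)b_i-\sum_{\substack{i\text{ even}\\ i<ns-e}}(ns-e-i)b_i+\gamma(s).
\]
Here $\gamma(s)=0$ unless $s$ is an even integer. For even $s$, it is the codimension of the locus $a_1^{n_1}\cdots a_m^{n_m}=0$ in the space of tuples with $a_k\in A^{2d-s}$ and $a_l\in A^{2d}$ for $l\neq k$.

\begin{thm}\label{thm:main}
Let $X$ be an irreducible scheme of dimension $d\geq1$.
\begin{enumerate}[(i)]
\item For every real $s$ with $0<s\leq\lambda$ and every $w\geq0$,
\[
f(w)\geq sw+\beta(s).
\]
If $ns$ is an integer, then equality holds for some $w$.
\item If $\lambda=\lev<\infty$, then $f(w)=\lambda w+\beta(\lambda)$ for all large $w$.
\item If $\lambda<\lev$, then on each residue class modulo $n$ the function $f(w)-\lambda w$ is eventually constant or tends to $\infty$. The least of the limits is finite and equals $\beta(\lambda)+\rho/n$, where $\rho\geq0$ is the integer of Definition~\ref{defn:rho}. We have $\rho=0$ if $X$ is smooth, if $m\geq2$, or if $N$ is even.
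\item If $\lambda=\infty$, put $w_0=(n-1)\dim A+1$. Then $f(w_0)<\infty$, and $f(w)=\infty$ for all $w>w_0$.
\end{enumerate}
\end{thm}

Thus, when $\lambda$ is finite, no linear range has slope greater than $\lambda$, and $\beta(\lambda)$ is the best constant for that slope. Proposition~\ref{prop:twisted} gives a formula for each of the limits in (iii).

One always has $\lambda\geq1$. Taking $s=1$ gives $f(w)\geq w$, or $f(w)\geq w-1$ when $d=1$ and $\bn=(2)$, so the theorem contains the bounds quoted above. The true slope can be much larger. It is $4$ for the configuration spaces of $\mathrm{SL}_2$, and it is $2m-2$ for $\bn=(1,\dots,1)$ on a smooth affine curve other than $\mathbb A^1$.

\subsection{Other links to the literature}

\subsubsection{}
Rational stability for configuration spaces of manifolds was proved by Church \cite{Ch} and Randal-Williams \cite{RW1}. Church and Knudsen \cite{Kn} noted that the range improves when the low Betti numbers vanish. The sharp results for individual manifolds that we know of concern $\bn=(2)$. Drummond-Cole and Knudsen \cite{DK} computed all Betti numbers for surfaces. Yameen \cite{Ya} obtained slope $2$ for manifolds of even dimension at least $6$ without odd cohomology, and showed that it is optimal if the manifold is open and $H^2\neq0$. Berceanu and Yameen \cite{BY} classified the closed oriented even dimensional manifolds whose configuration spaces have eventually constant cohomology. Theorem~\ref{thm:main}(iv) generalizes this classification.

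\subsubsection{}
Theorem~\ref{thm:chev} is a directional refinement of Halperin's criterion for a Sullivan algebra to have finite dimensional cohomology \cite{Ha}, \cite[\S32]{FHT}. From that theory we borrow the odd spectral sequence and the method of removing generators one at a time, and $\beta_\phi$ is an analog of the formula for the formal dimension. The principle that small subalgebras govern vanishing lines goes back to work on the Steenrod algebra \cite{AD,MW}. Randal-Williams \cite{RW3} has applied it to homological stability, for slopes below $1$ and chiefly in positive characteristic.

\subsection{Future work}
Three points are not settled here. In Theorem~\ref{thm:main}(iii), only the least limit is evaluated in closed form. The value of $f(\bd)$ for every $\bd$ is found only under the hypothesis of Proposition~\ref{prop:easy}. For proper $X$ and infinite dimensional coefficients, we have no counterpart of Theorem~\ref{thm:fact} beyond Theorem~\ref{thm:chev}.

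\subsection{An outline of the paper}
In \S\ref{sec:prelim} we recall the models that we use. Theorem~\ref{thm:chev} is proved in \S\ref{sec:chev} and applied to factorization cohomology in \S\ref{sec:fact}. Theorem~\ref{thm:main} is proved in \S\ref{sec:Z}, which ends with examples.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states what we need from \cite{Ho}.

\subsection{Notation and conventions}
Schemes are separated and of finite type. As in \cite{Ho}, cohomology is $\ell$-adic, or singular over $\mathbb C$. We ignore Tate twists.

A homogeneous element has a weight $\bd$ and a degree $c$. Its parity is that of $c$, and its total weight is $|\bd|=\sum d_l$. \emph{Finite type} means finite dimensional in each weight. Differentials preserve weight and raise degree by $1$, so they raise $\phi$ by $1$. We often regard a complex $E$ as graded by the real values of $\phi$. We then write $H^{[t]}(E)$ for its cohomology in $\phi=t$, and put
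\[
\inf E=\inf\{t: H^{[t]}(E)\neq0\}.
\]

\subsubsection{}\label{sss:les}
An injective chain endomorphism $g$ of $E$ which shifts $\phi$ by $a$ gives an exact sequence
\[
H^{[t]}(E)\to H^{[t]}(E/gE)\to H^{[t+1-a]}(E)\xrightarrow{\ g\ }H^{[t+1]}(E).
\]

\begin{lem}\label{lem:quot}
If $a\leq0$ and $g$ is nilpotent on $H(E)$, then $\inf E=\inf(E/gE)+1-a$.
\end{lem}
\begin{proof}
A non-zero class of $E/gE$ at $t$ yields a non-zero class of $E$ at $t$ or at $t+1-a>t$. Conversely, take a non-zero class of $E$ at $t$. Applying a power of $g$ gives a non-zero class killed by $g$, at some $t'\leq t$. That class comes from $H^{[t'+a-1]}(E/gE)$.
\end{proof}

\subsection{Minimal algebras}
A \emph{minimal algebra} is a commutative dg-algebra $(\Sym U,\partial)$ such that $U$ has finite type, has no part of weight $0$, and satisfies $\partial U\subset\Sym^{\geq2}U$. We fix a homogeneous basis of $U$ and call its elements generators. A generator $v$ of least total weight is a cocycle, and the quotient by $v$ is again minimal.

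By homotopy transfer \cite[\S10.3]{LV}, a coLie-coalgebra $\fa$ with cohomology of finite type has $\coChev^{\mathrm{un}}\fa$ quasi-isomorphic to a minimal algebra on $H^*(\fa)[-1]$. The unit of color $k$ is a generator $x_k$ of weight $\unit_k$ and degree $0$, and stabilization is multiplication by $x_k$. Its cone is therefore quasi-isomorphic to the minimal algebra $C$ obtained by setting $x_k=0$.

\subsection{The model for $Z_{\bn}(X)$}
Let $V^i=(A^{2d-i})^\vee$, placed in degree $i$. Let $V_l$ be a copy of $V$ in weight $\unit_l$. Let $W$ be a copy of $V$ in weight $\bn$, with $W^i$ moved to degree $e+i$. Since $X$ is irreducible, $V_l^0$ is spanned by one element $x_l$.

\begin{thm}[{Ho \cite[\S\S7.1, 7.3, 7.7]{Ho}}]\label{thm:model}
The algebra $\bigoplus_{\bd}H^*(\bd)$ is the cohomology of
\[
\cA=\bigl(\Sym(V_1\oplus\dots\oplus V_m\oplus W),\partial\bigr).
\]
Here $\partial V_l=0$, and $\partial\colon W\to\bigotimes_l\Sym^{n_l}V_l$ is dual, up to the usual signs and a non-zero scalar, to the $N$-fold cup product in $A$. The map $\sigma$ is multiplication by $x_k$.
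\end{thm}

In \cite{Ho} this is phrased through the dual $L_\infty$-algebra $C^*_c(X)\otimes\mathfrak g$, where $\mathfrak g$ is Koszul dual to $\Lambda[x_1,\dots,x_m]/(\prod x_l^{n_l})$. For reasons of weight, the only transferred operation is the $N$-ary one, and it is given by the cup product.

\begin{rmk}
The same model holds for connected oriented manifolds of dimension $2d$ and finite type when $\bn=(n,\dots,n)$; see \cite{Kn} and the appendix by Ho and Randal-Williams to \cite{RW2}. Since \S\ref{sec:Z} uses only the model, Theorem~\ref{thm:main} holds for these manifolds too.
\end{rmk}

\section{Cohomological Chevalley complex}\label{sec:chev}

We prove Theorem~\ref{thm:chev} for an arbitrary minimal algebra $C=(\Sym U,\partial)$. The vanishing statement is reduced to a Koszul complex. The non-vanishing statement is proved by removing generators until a given Maurer--Cartan point becomes visible in cohomology.

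\subsection{Maurer--Cartan points}
A homomorphism $C\to\Lambda$ kills all odd elements. Let $P$ be the polynomial ring on the even generators, and for an odd generator $u$ let $\partial_0u\in P$ be the part of $\partial u$ free of odd generators. The Maurer--Cartan points form the zero set of the ideal $I\subset P$ generated by the $\partial_0u$.

Let $P_0\subset P$ be generated by the even generators with $\phi=0$, and let $J\subset P_0$ be the image of $I$ when the other generators are set to $0$. Only the $u$ with $\phi(u)=-1$ contribute to $J$. In the situation of Theorem~\ref{thm:chev}(i), the ideal $J$ is therefore finitely generated, and $\gamma_\phi$ is its height.

\begin{lem}\label{lem:face}
Suppose that $U$ is finite dimensional and that $\phi\geq0$ on all homogeneous Maurer--Cartan points. Then $\sqrt I$ contains $J$ and every even generator with $\phi<0$.
\end{lem}
\begin{proof}
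Let $Q$ be a Maurer--Cartan point. Let $\Sigma$ be the convex cone spanned by the pairs $(\bd,c)$ of the generators on which $Q$ is non-zero. For a face $F$ of $\Sigma$, let $Q_F$ agree with $Q$ on the generators lying in $F$ and vanish on the others.

A sum of elements of $\Sigma$ lies in $F$ if and only if every summand does. Hence $Q_F$ agrees with $Q$ on homogeneous elements lying in $F$ and vanishes on all other homogeneous elements. It follows that $Q_F$ is a Maurer--Cartan point.

Generators have positive total weight, so $\Sigma$ is spanned by its extremal rays. For such a ray $F$ the point $Q_F$ is homogeneous, so $\phi\geq0$ on $\Sigma$. Thus $Q$ kills the generators with $\phi<0$. Moreover, $F=\Sigma\cap\{\phi=0\}$ is a face. The point $Q_F$ kills $J$ and agrees with $Q$ on $P_0$, so $Q$ kills $J$. Now apply the Nullstellensatz.
\end{proof}

\subsection{Vanishing}

\begin{prop}\label{prop:vanish}
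Under the hypotheses of Lemma~\ref{lem:face}, we have $\inf C\geq\beta_\phi$.
\end{prop}
\begin{proof}
Extend $\partial_0$ to a derivation which vanishes on $P$. It lowers the number of odd factors of a monomial by one, whereas $\partial-\partial_0$ raises this number. Filter $C$ by the degree plus the number of odd factors. The filtration is finite in each weight, and the associated graded complex is $E=(C,\partial_0)$. So $\inf C\geq\inf E$.

The complex $E$ is the Koszul complex over $P$ of the elements $\partial_0u$. Let $z_1,\dots,z_r$ be the even generators with $\phi<0$. Choose a regular sequence $g_1,\dots,g_\gamma\in J$ in $P_0$, with $\gamma=\gamma_\phi$. The sequence $z_1,\dots,z_r,g_1,\dots,g_\gamma$ is regular on the free $P$-module $E$, and $\phi(g_i)=0$.

Each successive quotient of $E$ by this sequence is again a Koszul complex, so $I$ annihilates its cohomology \cite[Prop.~1.6.5]{BH}. By Lemma~\ref{lem:face}, every member of the sequence acts nilpotently on that cohomology. Repeated use of Lemma~\ref{lem:quot} gives
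\[
\inf E=\inf E/(z_1,\dots,z_r,g_1,\dots,g_\gamma)+\sum_{i=1}^r\bigl(1-\phi(z_i)\bigr)+\gamma .
\]
The quotient is spanned by monomials whose even factors all have $\phi\geq0$. On such a monomial, $\phi$ is at least the sum of the negative values of $\phi$ on odd generators.
\end{proof}

\subsection{Non-vanishing}

\begin{lem}\label{lem:remove}
Suppose that $\phi$ is coercive on $U$ and on $H(C)$. Let $v$ be a generator of least total weight, and let $C'=C/(v)$. Then $\phi$ is coercive on $H(C')$.
\end{lem}
\begin{proof}
For even $v$ this follows from \S\ref{sss:les}. Let $v$ be odd, and identify $C'$ with the algebra on the other generators. For $z\in C'$, write $\partial z=\partial'z+v\,\theta z$. Then $\theta$ is a derivation of $C'$ commuting with $\partial'$. It lowers total weight, and it shifts $\phi$ by $\tau=1-\phi(v)$.

The connecting map of $0\to vC'\to C\to C'\to0$ is $v\theta$. Hence $\phi$ is coercive on the kernel and on the cokernel of $\theta$ acting on $H(C')$.

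Let $F^r\subset H(C')$ consist of the classes represented by sums of monomials of length at least $r$. Fix $B$. We use three facts.
\begin{enumerate}[(a)]
\item We have $\theta F^r\subset F^r$. Indeed, by minimality $\theta$ sends generators into the augmentation ideal.
\item $F^r$ vanishes in total weights less than $r$.
\item For each $r$, every homogeneous class with $\phi\leq B$ and large enough total weight lies in $F^r$. Indeed, as $\phi$ is coercive on $U$, only finitely many monomials of length less than $r$ have $\phi\leq B$.
\end{enumerate}
Choose $T$ such that $\ker\theta$ and $\coker\theta$ vanish where $\phi\leq B$ and the total weight exceeds $T$. Let $\alpha\in H(C')$ be homogeneous with $\phi(\alpha)\leq B$, of total weight greater than $T$ and so large that $\alpha\in F^{T+1}$. It suffices to show that $\alpha=0$.

Suppose that $\tau\leq0$ and $\alpha\neq0$. The last non-zero term of the sequence $\alpha,\theta\alpha,\theta^2\alpha,\dots$ lies in $\ker\theta$ and has $\phi\leq B$. By (a) and (b), its total weight exceeds $T$. This contradicts the choice of $T$.

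Suppose that $\tau>0$. Then $\alpha=\theta\alpha_1$, where $\alpha_1$ has smaller $\phi$ and larger total weight. Repeating this, we get $\alpha=\theta^i\alpha_i$ for all $i$, with $\phi(\alpha_i)\leq B$ and with total weights tending to infinity. By (c) and (a), $\alpha$ lies in every $F^r$. So $\alpha=0$ by (b).
\end{proof}

\begin{prop}\label{prop:detect}
If $\phi$ is coercive on $U$ and on $H(C)$, then $\phi(Q)>0$ for every homogeneous Maurer--Cartan point $Q$.
\end{prop}
\begin{proof}
Let $v$ be a generator of least total weight. If $Q(v)=0$, then $Q$ descends to $C/(v)$, which satisfies the same hypotheses by Lemma~\ref{lem:remove}. As $U$ has finite type, finitely many such steps reduce us to the case $Q(v)\neq0$. Now $v$ is an even cocycle, and no power $v^r$ is a coboundary, because $Q(v^r)\neq0$. Coercivity forces $\phi(v)>0$.
\end{proof}

\subsection{Homological stability}

\begin{proof}[Proof of Theorem~\ref{thm:chev}]
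Necessity in (ii) is Proposition~\ref{prop:detect}. For necessity in (i), suppose that $\phi$ is bounded below on $H(C)$. It is also bounded below on $U$. So for every $\delta>0$, the function $\phi+\delta|\bd|$ is coercive on both, and hence positive on $Q$. Let $\delta$ tend to $0$.

For sufficiency, let $C_T\subset C$ be the minimal subalgebra on the generators of total weight at most $T$, and let $U_{>T}$ be the span of the other generators. Choose $T$ so that $\phi\geq0$ on $U_{>T}$ in case (i), and $\phi>0$ on $U_{>T}$ in case (ii). Adjoin the generators of $U_{>T}$ one at a time, in order of total weight, and filter by their powers. This shows that in each weight and degree
\[
\dim H(C)\leq\dim\bigl(H(C_T)\otimes\Sym U_{>T}\bigr).
\]
It is therefore enough to treat $H(C_T)$.

A homogeneous Maurer--Cartan point of $C_T$ with $\phi\leq0$ vanishes on all homogeneous elements with $\phi>0$. It extends by zero to a Maurer--Cartan point of $C$, because $\phi\geq1$ on $\partial U_{>T}$. So $C_T$ inherits the condition on Maurer--Cartan points. It also has the same $\beta_\phi$, since it contains all generators with $\phi<0$. Case (i) now follows from Proposition~\ref{prop:vanish}.

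In case (ii), the homogeneous points of $C_T$ lie on finitely many rays. So $\phi-\delta|\bd|$ is non-negative on all of them for some $\delta>0$. By (i), this function is bounded below on $H(C_T)$, and hence $\phi$ is coercive there.
\end{proof}

When $m=1$, a homogeneous point has a slope $c/w$, where $w$ denotes the weight. Let $\lambda_{\mathrm{MC}}$ be the infimum of these slopes. Homological stability means that $\phi=c$ is coercive on $H(C)$. Applying Theorem~\ref{thm:chev} to $c$ and to $c-\lambda_{\mathrm{MC}}w$ gives the following.

\begin{cor}
Let $m=1$ and let $H^*(\fa)$ be finite dimensional. Then $\coChev^{\mathrm{un}}\fa$ satisfies homological stability if and only if $\lambda_{\mathrm{MC}}>0$. If $\lambda_{\mathrm{MC}}$ is finite, then $H(C)$ vanishes below a line of slope $\lambda_{\mathrm{MC}}$, and is non-zero within a bounded distance of this line in infinitely many weights.
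\end{cor}

\section{Factorization cohomology}\label{sec:fact}

We now allow infinite dimensional coefficients. Let $\fa$ be a coLie-coalgebra with cohomology of finite type. Assume that it is $d$-shifted unital \cite[\S6.5]{Ho}, with unit non-zero in cohomology. By \cite[\S6.3]{Ho}, the factorization cohomology of $X$ with coefficients in $\coChev\fa$ is
\[
\coChev^{\mathrm{un}}\bigl(C^*(X,\omega_X)\otimes\fa\bigr).
\]
Its minimal model is generated by $V\otimes L$, where $L=H^*(\fa)[2d-1]$. Let $C=(\Sym U,\partial)$ be the cone of the stabilization map.

\subsection{Homological stability}

\begin{lem}\label{lem:open}
If $X$ is not proper and $\phi$ is coercive on $H(C)$, then $\phi$ is coercive on $U$.
\end{lem}
\begin{proof}
Let $p$ be least with $A^p\neq0$. Then $p\geq1$, so the non-unital algebra $C^*_c(X)$ has a commutative dg-model $M$ concentrated in degrees $\geq p$. A retraction of $M^p$ onto its cocycles defines a map of dg-algebras $M\to A^p$, where the target has zero product.

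Let $\mathfrak g$ be the Lie algebra dual to $\fa$. The map $M\otimes\mathfrak g\to A^p\otimes\mathfrak g$ is surjective on cohomology, and its target is abelian. Dually, the generators in $V^{2d-p}\otimes L$ are the linear parts of cocycles. Coboundaries in $C$ have no linear part, so these generators give independent classes in $H(C)$, with the possible exception of the unit. Thus $\phi$ is coercive on $L$. Since $V$ is finite dimensional, it is coercive on $U$.
\end{proof}

For $m=1$, let $\lambda_\infty$ be the lower limit of $c/w$ over a homogeneous basis of $H^*(\fa)$ as $w\to\infty$. Put $\lambda_\infty=\infty$ if $H^*(\fa)$ is finite dimensional.

\begin{thm}\label{thm:fact}
Let $X$ be irreducible and not proper, and let $m=1$.
\begin{enumerate}[(i)]
\item The factorization cohomology satisfies homological stability if and only if $H^{\leq c}(\fa)$ is finite dimensional for every $c$ and every homogeneous Maurer--Cartan point of $C$ has positive slope.
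\item The supremum of the slopes of its linear stable ranges is $\min(\lambda_{\mathrm{MC}},\lambda_\infty)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is Lemma~\ref{lem:open} together with Theorem~\ref{thm:chev}(ii), for $\phi=c$.

If $s<\min(\lambda_{\mathrm{MC}},\lambda_\infty)$, then Theorem~\ref{thm:chev}(i) bounds $c-sw$ below on $H(C)$. Conversely, suppose that $c-sw$ is bounded below on $H(C)$, and let $s'<s$. Then $c-s'w$ is coercive on $H(C)$. Lemma~\ref{lem:open} gives $s'\leq\lambda_\infty$, and then Proposition~\ref{prop:detect} gives $s'\leq\lambda_{\mathrm{MC}}$.
\end{proof}

\section{Cohomology of $Z_{\bn}(X)$}\label{sec:Z}

We turn to Theorem~\ref{thm:main}. The lower bound is read off from Theorem~\ref{thm:chev}, and the rest of the section shows that it is attained. Throughout, $C=\cA/(x_k)$ with $\cA$ as in Theorem~\ref{thm:model}, and
\[
\phi=c-s\,d_k,\qquad 0<s\leq\lambda .
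\]

\subsection{The lower bound}
The function $\phi$ equals $i-s$ on $V_k^i$, equals $i$ on $V^i_l$ for $l\neq k$, and equals $e+i-ns$ on $W^i$. Since $e$ is odd, $W^i$ is even exactly when $i$ is odd. A Maurer--Cartan point of $C$ consists of an arbitrary element of $A^{\mathrm{odd}}$ and elements $a_1,\dots,a_m\in A^{\mathrm{even}}$ such that $a_k$ has no component in $A^{2d}$ and
\[
a_1^{n_1}\cdots a_m^{n_m}=0 .
\]

\begin{prop}\label{prop:lower}
We have $f(w)\geq sw+\beta(s)$ for all $w$.
\end{prop}
\begin{proof}
As $s\leq\lodd$, the even generators with $\phi<0$ lie in the $V_k^i$ with $i$ even and $0<i<s$. If $m\geq2$, these spaces vanish because $s\leq\lev$. If $m=1$, a homogeneous point with $\phi<0$ would be a non-zero $a\in A^{2d-i}$ with $a^N=0$ and $i<\lev$, which is impossible. So Theorem~\ref{thm:chev}(i) applies.

The three sums in $\beta(s)$ are the contributions to $\beta_\phi$ of the even generators in $V_k$, the odd generators in $V_k$, and the odd generators in $W$. The description of the Maurer--Cartan points gives $\gamma_\phi=\gamma(s)$.
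\end{proof}

Let $z_1,\dots,z_r$ be some of the even generators in $V_k$ with $\phi\leq0$. They are cocycles. Put
\[
\Cb=C/(z_1,\dots,z_r),\qquad \Delta=\sum_{i=1}^r\bigl(1-\phi(z_i)\bigr).
\]

\begin{lem}\label{lem:lift}
If $H(\Cb)$ has a non-zero class with $d_k=w+r$ and $\phi=\beta(s)-\Delta$, then $f(w)=sw+\beta(s)$.
\end{lem}
\begin{proof}
Restore the $z_i$ one at a time, using \S\ref{sss:les}. At each step, either the class lifts, or it yields a non-zero class with $d_k$ lowered by $1$ and $\phi$ raised by $1-\phi(z_i)>0$. If it lifted at any step, we would end with a class of $C$ with $\phi<\beta(s)$. This is excluded by Proposition~\ref{prop:lower}.
\end{proof}

\subsection{Slopes below $\lev$}\label{ss:below}
Suppose that $s<\lev$ and that $ns$ is an integer. Take the $z_i$ to be all the even generators in $V_k$ with $\phi\leq0$. Let $\Omega\in\Cb$ be the product of the odd generators in $V_k$ with $\phi\leq0$ and the odd generators in $W$ with $\phi<0$.

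If $s$ is even, then $\gamma(s)=b_s$, by the definition of $\lev$. Hence in all cases $\beta(s)=\phi(\Omega)+\Delta$. Also, $\phi(\Omega)$ is the least value of $\phi$ on $\Cb$.

\begin{prop}\label{prop:omega}
The element $\Omega$ is a cocycle, and $f(w)=sw+\beta(s)$ for some $w$.
\end{prop}
\begin{proof}
Let $\eta\in W^i$ be a factor of $\Omega$. Then $e+i<ns$, so $\partial\eta$ has degree at most $ns$. Each monomial of $\partial\eta$ has $n$ factors from $V_k$, and one of them has degree at most $s$. That factor is zero in $\Cb$ or divides $\Omega/\eta$. So $\partial\Omega=0$.

Since $\phi(\Omega)$ is minimal, $\Omega$ is not a coboundary. Now apply Lemma~\ref{lem:lift}.
\end{proof}

\begin{cor}\label{cor:infinite}
If $\lambda=\infty$, then $f(w_0)<\infty$ and $f(w)=\infty$ for $w>w_0$.
\end{cor}
\begin{proof}
Here $A$ is even. For every large integer $s$, the element $\Omega$ is the product of a basis of $W$, and $r=\dim A-1$. The proof of Proposition~\ref{prop:omega} gives $f(w_0)=sw_0+\beta(s)$, since $w_0=n\dim A-r$. By Proposition~\ref{prop:lower}, $f(w)\geq f(w_0)+s(w-w_0)$ for all large integers $s$.
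\end{proof}

\subsection{The case $\lambda=\lev$}

\begin{prop}\label{prop:even}
If $\lambda=\lev<\infty$, then $f(w)=\lambda w+\beta(\lambda)$ for all large $w$.
\end{prop}
\begin{proof}
Take $s=\lambda$, an even integer with $\lambda\leq2d$.

First let $m\geq2$. The first sum in $\beta(\lambda)$ vanishes. We have $e\geq2dn-1\geq n\lambda-1$, and the product defining $\gamma(\lambda)$ has degree $n(2d-\lambda)+2d(N-n)$. So the third sum and $\gamma(\lambda)$ both vanish unless $\lambda=2d$ and $N=n+1$. In that case $A^0$ is spanned by $1$, the third sum is $b_0=1$, and the single equation $a_k^na_l=0$ gives $\gamma(\lambda)=1$. Thus always
\[
\beta(\lambda)=-\sum_{i\text{ odd},\ i<\lambda}(\lambda-i)b_i .
\]
In weight $w\unit_k$, the complex $C$ is $\Sym^w(V_k/x_k)$ with zero differential. The bound is attained by the product of the odd generators in $V_k$ of degree less than $\lambda$ with a power of an element of $V_k^\lambda$.

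Now let $m=1$, and take the $z_i$ to be the even generators in $V$ with $\phi<0$. Define an additive grading $\psi$ on $\Cb$ by $\psi=\phi$ on $V$ and $\psi=\phi+1$ on $W$. The differential preserves $\psi$.

As $\lambda\leq\lodd$, the even generators of $\Cb$ have $\psi\geq0$, with equality only on $V^\lambda$. The odd generators with $\psi=0$ span $W^h$, where $h=N\lambda-e-1$; this space is zero if $h<0$. Let $\Omega'$ be the product of the odd generators with $\psi<0$. The part of $\Cb$ where $\psi$ is least is the direct summand
\[
K=\Omega'\cdot\Sym(V^\lambda\oplus W^h).
\]

A monomial in $V$ with $\psi\leq0$ either lies in $\Sym V^\lambda$ or has a factor of degree less than $\lambda$. Such a factor is zero in $\Cb$ or divides $\Omega'$. Hence $K$ is $\Omega'$ times the Koszul complex, over $\Sym V^\lambda$, of the $b_h$ coordinates of the map
\[
A^{2d-\lambda}\to A^{2d-h},\qquad a\mapsto a^N .
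\]
Their zero set $Y$ has codimension $\gamma=\gamma(\lambda)$. By the definition of $\lev$, it is a cone of positive dimension.

Localize at the generic point of a component of $Y$ of codimension $\gamma$. By depth sensitivity \cite[Thm.~1.6.17]{BH}, the Koszul homology $H_{b_h-\gamma}$ is non-zero there. So it is a finitely generated graded module of positive Krull dimension over $\Sym V^\lambda$, and is therefore non-zero in all large weights. The value of $\phi$ on it is
\[
\phi(\Omega')-b_h+\gamma=\beta(\lambda)-\Delta .
\]
Lemma~\ref{lem:lift} completes the proof.
\end{proof}

\subsection{The case $\lambda<\lev$}
Take $s=\lambda=(e+j)/n$, so that $\phi=0$ on $W^j$.

If $m\geq2$, then $\lambda\geq2d$. Hence $\lev=\infty$, and in particular $A^0=0$. It follows that $A^{2d}\cdot A=0$, so no $x_l$ occurs in $\partial W$. The polynomial ring on the $x_l$ with $l\neq k$ is then a tensor factor of $C$ which does not affect $f(w)$. We discard this factor for the rest of this subsection.

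\subsubsection{}\label{sss:circ}
Write $C=C^\circ\otimes\Sym W^j$, where $C^\circ$ is the minimal subalgebra on the other generators. Since $\lambda<\lev$, it has no homogeneous Maurer--Cartan point with $\phi\leq0$. By Theorem~\ref{thm:chev}(ii), $\phi$ is coercive on $H(C^\circ)$.

For $\xi\in W^j$, let $C_\xi$ be the complex whose part in $\phi=t$ is the product, over all weights, of the corresponding parts of $C^\circ$. Its differential is $\partial$ plus multiplication by $\partial\xi$. It is a dg-module over $C^\circ$. It splits into complexes $C_{\xi,q}$ according to the residue $q$ of $d_k$ modulo $n$.

\begin{prop}\label{prop:twisted}
As $w\to\infty$ in the residue class $q$, the function $f(w)-\lambda w$ tends to
\[
\min_{0\neq\xi\in W^j}\ \inf C_{\xi,q}.
\]
If this number is finite, the function is eventually equal to it.
\end{prop}
\begin{proof}
Let $y_\alpha$ be the generators in $W^j$. The differential of $C$ is that of $C^\circ$ plus $\sum_\alpha(\partial y_\alpha)\,\partial/\partial y_\alpha$. The operators $\partial/\partial y_\alpha$ generate the coordinate ring $\cO$ of $W^j$, and they commute with the differential. The weightwise dual of $C$ is therefore a complex
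\[
G=(C^\circ)^\vee\otimes\cO
\]
of free $\cO$-modules. It splits into summands $G_q$ by residues. The linear dual of the fiber of $G_q$ at $\xi$ is $C_{\xi,q}$.

Filtering by powers of the augmentation ideal of $\cO$ gives a spectral sequence from $H^{[t]}(C^\circ)^\vee\otimes\cO$ to $H_{[t]}(G)$. The filtration is finite in each weight, and $H^{[t]}(C^\circ)$ is finite dimensional. So each $H_{[t]}(G_q)$ is a finitely generated graded $\cO$-module.

The generators of $\cO$ have $d_k=n$. Hence $H_{[t]}(G_q)$ is non-zero for all large $d_k\equiv q$ if its support contains a point $\xi\neq0$, and is zero for all large $d_k$ otherwise. The relevant values of $t$ lie in $\frac1n\mathbb Z$ and are bounded below. So the limit is the least $t$ for which this support contains a non-zero point. By Nakayama's lemma, the least $t$ for which the support contains a given $\xi$ is the least $t$ at which the fiber of $G_q$ at $\xi$ has homology.
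\end{proof}

\begin{defn}\label{defn:rho}
Put $\rho=0$ unless $m=1$ and $p=(2d-j)/N$ is an integer. In that case $N$ and $p$ are odd, and each $\xi\in(A^{2d-j})^\vee$ defines an alternating form
\[
\theta_\xi(a_1,\dots,a_N)=\xi(a_1\cdots a_N)
\]
on $A^p$. Let $\rho_\xi$ be the least degree in which the complex $\bigl(\bigwedge^\bullet(A^p)^\vee,\ \theta_\xi\wedge-\bigr)$ has cohomology, and put $\rho=\min_{\xi\neq0}\rho_\xi$.
\end{defn}

Note that $\rho=0$ unless $A^{2d-j}$ is spanned by $N$-fold products of elements of $A^p$.

\begin{prop}\label{prop:odd}
We have $\rho<\infty$ and $\min_{\xi\neq0}\inf C_\xi=\beta(\lambda)+\rho/n$.
\end{prop}
\begin{proof}
Take $z_i$, $\Delta$ and $\Omega$ as in \S\ref{ss:below}. Since $\phi(z_i)\leq0$ and $\phi$ is coercive on $H(C^\circ)$, each $z_i$ is nilpotent in $H(C^\circ)$. Lemma~\ref{lem:quot} gives
\[
\inf C_\xi=\inf\Cb_\xi+\Delta,\qquad \Cb_\xi=C_\xi/(z_1,\dots,z_r).
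\]
The remaining even generators have $\phi>0$, so $\Cb_\xi$ is finite dimensional for each value of $\phi$.

Let $V_*=V^{\lambda+1/N}=(A^p)^\vee$ if $m=1$ and $p$ is an integer. Otherwise put $V_*=0$, $\theta_\xi=0$ and $\rho_\xi=0$. On $V_*$ we have $\phi=1/n$.

A monomial of $\partial\xi$ has degree $n\lambda+1$. It annihilates $\Omega$ unless its $n$ factors from $V_k$ all have degree greater than $\lambda$. For $m\geq2$ this cannot happen, as $\lambda\geq2d$. For $m=1$ each such factor has degree at least $\lambda+1/N$, so all of them lie in $V_*$. Together with Proposition~\ref{prop:omega}, this shows that $\Omega\cdot\bigwedge V_*$ is a subcomplex of $\Cb_\xi$. Its differential is a non-zero multiple of $\theta_\xi\wedge-$.

Let $U'$ be the span of the generators of $\Cb_\xi$ outside $V_*$. Filter $\Cb_\xi$ by the number of factors from the $V_l$ outside $V_*$, minus the number of factors from $W$. The term $\theta_\xi\wedge-$ preserves this number, and all other terms of the differential raise it. So the first page of the spectral sequence is
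\[
H\bigl(\textstyle\bigwedge V_*,\theta_\xi\bigr)\otimes\Sym U' .
\]
It lies in $\phi\geq\phi(\Omega)+\rho_\xi/n$. If $\rho_\xi$ is finite, the classes $\Omega\cdot H^{\rho_\xi}(\bigwedge V_*,\theta_\xi)$ lie on this bound. They are permanent cycles, because they come from a subcomplex, and there is nothing in lower degree to hit them. Thus $\inf C_\xi=\beta(\lambda)+\rho_\xi/n$.

It remains to see that $\rho$ is finite when $m=1$. A non-zero element of $A^{2d-j}$ is a homogeneous Maurer--Cartan point of $C$ with $\phi=0$. By Theorem~\ref{thm:chev}(ii), $f(w)-\lambda w$ does not tend to $\infty$. Now use Proposition~\ref{prop:twisted}.
\end{proof}

\subsection{Smooth schemes}
For smooth $X$, the slope depends only on the Betti numbers and on whether the intersection form vanishes. For $m\geq2$ this is clear from the definition.

\begin{prop}\label{prop:smooth}
Let $X$ be smooth and $m=1$. Then $\lev$ is the least even $i$ with $0<i<2d$ and $b_i\neq0$, except that $i=d$ is skipped when $N=2$, $b_d=1$ and the intersection form on $A^d$ is non-zero. If $\lambda<\lev$, then $\rho=0$.
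\end{prop}
\begin{proof}
The product of $a\in A^p$ with another class of $A$ depends only on the image of $a$ in $H^p(X)$. So if such a product is non-zero, then $b_p\neq0$.

The value $i=2d$ never qualifies, since $A^0$ has no non-zero nilpotents. Let $i$ be even with $0<i<2d$, and suppose that $a\in A^{2d-i}$ has $a^N\neq0$. Then $2d-i\leq2d/N\leq d$ and $b_{2d-i}\neq0$. If $i$ is the least positive even integer with $b_i\neq0$, this forces $i=d$ and $N=2$. In that case $A^d$ still contains a non-zero element of square zero when $b_d\geq2$. If $i=d$ is skipped, then every even $i$ with $d<i<2d$ has $b_{2d-i}=0$, so all of $A^{2d-i}$ has square zero. This proves the first claim.

If $\rho>0$, then $N\geq3$ and some product $a_1\cdots a_N$ of elements of $A^p$ is non-zero. Hence $b_{2p}\neq0$, and $\lev\leq2p$ by the first claim. But $2pN<4d\leq e+j$, so $\lev<\lodd$. This is a contradiction.
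\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality in (i) is Proposition~\ref{prop:lower}. Equality is attained by Proposition~\ref{prop:omega} if $s<\lev$, and by Proposition~\ref{prop:even} if $s=\lev$. Part (ii) is Proposition~\ref{prop:even}. Part (iii) follows from Propositions~\ref{prop:twisted}, \ref{prop:odd} and~\ref{prop:smooth}. Part (iv) is Corollary~\ref{cor:infinite}.
\end{proof}

\subsection{Examples}
When $X$ has an even class of low degree, an elementary count gives $f(\bd)$ for every $\bd$.

\begin{prop}\label{prop:easy}
Let $i_1$ be the least positive even integer with $b_{i_1}\neq0$, and suppose that $ni_1<e$. Form the non-decreasing sequence in which each odd $i<i_1$ occurs $b_i$ times and all later terms equal $i_1$. Let $S(w)$ be the sum of its first $w$ terms. Then $f(\bd)=S(d_k)$ for every $\bd$.
\end{prop}
\begin{proof}
The least degree of a monomial of $C$ of weight $\bd$ without factors from $W$ is $S(d_k)$, and such a monomial is a cocycle. A monomial with $t\geq1$ factors from $W$ has degree at least $S(d_k-tn)+te$, which exceeds $S(d_k)$. So $C$ vanishes in lower degrees.
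\end{proof}

\begin{expl}
Let $X$ be projective with $d\geq2$, and exclude the case $d=2$, $\bn=(2)$. A power of the hyperplane class shows that $i_1=2$, and so
\[
f(\bd)=2d_k-\min(d_k,b_1).
\]
For the configuration spaces of a smooth projective surface with $b_2\geq2$, we have $\lambda=\lev=2$ and $\gamma(2)=1$. Theorem~\ref{thm:main}(ii) gives $f(w)=2w-b_1$ for large $w$.
\end{expl}

\begin{expl}
For a smooth projective curve of genus $g\geq1$ and $\bn=(N)$, the optimal range is
\[
f(w)\geq\Bigl(2-\frac2N\Bigr)w-2g\Bigl(1-\frac2N\Bigr)-1 ,
\]
with equality for infinitely many $w$. For $N=2$ this is Knudsen's bound. For $X=\mathrm{SL}_2$ and $\bn=(2)$, we have $e=5$ and $j=3$, and the optimal range is $f(w)\geq4w-4$.
\end{expl}

\begin{expl}
For $X=\mathbb P^1$ or $\mathbb P^2$ and $\bn=(2)$, we have $\lambda=\infty$. The cohomology of the configuration spaces is constant from $w_0=3$ and $w_0=4$ points on, respectively, in agreement with \cite{BY}.
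\end{expl}

\begin{rmk}
If $X$ is not proper, then $x_k$ does not occur in $\partial W$, so $\sigma$ is injective in all degrees. In that case $f(\bd)$ is exactly the first degree in which $H^*(\bd-\unit_k)$ and $H^*(\bd)$ have different dimensions.
\end{rmk}

\end{document}
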